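\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\ebox}{\hfill $\Box$\vspace{2ex}}
\newcommand{\pr}{{\bf Proof.}\ }
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\GF}{{\rm GF}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\POm}{{\rm P}\Omega}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\hS}{\widehat S}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\begin{document}

\title{Mixed Beauville surfaces \\ with almost simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Beauville surface is the quotient of a product of two curves, each carrying an orientably regular hypermap, by a free action of a finite group. It is {\em mixed} if the group interchanges the curves. Every non-abelian finite simple group except $A_5$ gives an unmixed surface. No almost simple group seems to have been known to give a mixed one, and the symmetric and almost simple sporadic groups have been ruled out.

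We show that almost simple mixed Beauville groups exist, and we determine their socles in two ranges. First, $\PSL(2,p^f)$ is such a socle if and only if $p$ is odd and $f$ is divisible by $4$ or by $2p$. Second, we list all such socles of Lie type and higher rank whose characteristic is large compared with the rank. In the second range, a group with socle of index two is a mixed Beauville group precisely when it does not split over its socle.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $H$ be a finite group generated by elements $x,y,z$ with $xyz=1$. This triple determines an orientably regular hypermap with rotation group $H$, whose {\em type} is the triple of orders of $x$, $y$ and $z$. The carrier surface is a complex algebraic curve $\mathcal C$. The elements of $H$ with a fixed point on $\mathcal C$ form the set
\[ \Sigma=\bigcup_{h\in H}\bigl(\langle x\rangle\cup\langle y\rangle\cup\langle z\rangle\bigr)^h . \]
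Suppose now that $H$ has index $2$ in a group $G$. Then $G$ acts on $\mathcal C\times\mathcal C$, and the elements outside $H$ interchange the factors. By \cite{BCG}, the action is free exactly when, for all $k\in G\setminus H$,
\begin{equation}\label{eq:mixed}
\Sigma\cap\Sigma^k=\{1\}\qquad\hbox{and}\qquad k^2\notin\Sigma .
\end{equation}
In this case we call the triple a {\em mixed structure} on $G$, and $G$ a {\em mixed Beauville group}. The quotient $(\mathcal C\times\mathcal C)/G$ is a rigid surface of general type, a {\em mixed Beauville surface}.
\smallskip

A non-abelian simple group has no subgroup of index $2$. The closest candidates are therefore the {\em almost simple} groups, those with $S\le G\le\Aut(S)$ for a non-abelian simple group $S$, the {\em socle} of $G$. Here the results we know of are all negative. Fuertes and Gonz\'alez-Diez \cite{FG} excluded the symmetric groups, and Fairbairn \cite{F1} excluded sporadic socles. The survey \cite[Section 6]{F2}, in posing the problem of finding mixed structures, notes that the known obstruction eliminates most but not all almost simple groups. This leaves the following open.
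\medskip

\noindent{\bf Question.} {\sl Can an almost simple group be a mixed Beauville group? If so, which simple groups occur as socles?}
\medskip

Our first theorem answers the first part positively, and settles the second for the linear fractional groups.

\begin{thm}\label{t:one}
Let $q=p^f\ge4$, with $p$ prime. There is an almost simple mixed Beauville group with socle $\PSL(2,q)$ if and only if $p$ is odd and $f$ is divisible by $4$ or by $2p$.
\end{thm}

The second theorem covers all other groups of Lie type in large characteristic. By the rank we mean that of the ambient simple algebraic group, and $n_2$ denotes the largest power of $2$ dividing $n$.

\begin{thm}\label{t:two}
For each $r\ge2$ there is a number $p_0(r)$ such that the following hold for every simple group $S$ of Lie type and rank $r$ over a field $\GF(q)$ of characteristic $p\ge p_0(r)$.
\begin{itemize}
\item[{\rm (i)}] An almost simple group $G$ with socle $S$ of index $2$ is a mixed Beauville group if and only if it does not split over $S$.
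\item[{\rm (ii)}] There is an almost simple mixed Beauville group with socle $S$ if and only if either $S=\POm^\pm(4m,q)$ with $m\ge2$, or $q$ is a square and $S$ is one of the following: a symplectic group, an orthogonal group, $E_7(q)$, $\PSU(n,q)$ with $4\mid n$, or $\PSL(n,q)$ with $1<n_2<(q-1)_2$.
\end{itemize}
\end{thm}

Some of the constructions have a parallel in the work of Jones, Ma\v caj and \v Sir\'a\v n \cite{JMS} on non-orientable regular hypermaps. There, a geometric property of a triple in $\PSL(2,p)$ depends on whether a certain quantity is a square. The property is forced by building the triple in characteristic zero, over a ring containing the square root, and reducing modulo suitable primes. We too use square classes, for a different obstruction. In odd characteristic a unipotent class may split according to a square class, or a higher power class, and outer automorphisms may permute the parts. If we can force all three generators to use the same part, then $\Sigma$ will miss $\Sigma^k$. The theorems are proved in Sections \ref{sec:one} and \ref{sec:two}. An example and some remarks follow in Sections \ref{sec:ex} and \ref{sec:rem}.

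\section{Beauville surfaces, free actions, and existence \\ of mixed structures}\label{sec:back}

Beauville surfaces were introduced by Catanese \cite{Cat}, and their group theory was developed by Bauer, Catanese and Grunewald \cite{BCG}. An unmixed surface requires two generating triples whose sets $\Sigma$ meet trivially. One can usually arrange this by giving the triples coprime orders. All non-abelian finite simple groups other than $A_5$ have such pairs of triples \cite{FMP,GM}; this was shown in \cite{GLL} with finitely many possible exceptions.
\smallskip

In the mixed case the second triple is an image of the first under an automorphism of $H$, so their orders agree. Known examples include certain $2$-groups \cite{BBPV}, and extensions of a direct square $K\times K$ by a cyclic group of order $4$ \cite{BCG} or by a dicyclic group \cite{FP}. From \cite{BCG} we borrow the use of a cyclic quotient of order $4$ to keep involutions inside $H$. The splitting of the unipotent class of $\PSL(2,q)$ for square $q$ already plays a part in Garion's description \cite{Gar} of the unmixed structures on that group.
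\smallskip

We will verify \eqref{eq:mixed} through normalisers. Call a subgroup of prime order {\em ramified} if it is contained in $\Sigma$.

\begin{lem}\label{l:crit}
If $(x,y,z)$ is a mixed structure, then $G\setminus H$ contains no involution, and $N_G(P)\le H$ for every ramified subgroup $P$. The converse holds provided that any two ramified subgroups of the same order are conjugate in $H$.
\end{lem}

\pr Necessity is immediate, since $1\in\Sigma$. Conversely, let $k\in G\setminus H$. If $\Sigma\cap\Sigma^k\ne\{1\}$, there is a subgroup $P$ such that $P$ and $P^k$ are both ramified. Then $P^{kh}=P$ for some $h\in H$, a contradiction. If $k^2\in\Sigma$, then $k^2\in\Sigma\cap\Sigma^k=\{1\}$, so $k$ is an involution, again a contradiction.
\ebox

When $G$ is almost simple, $H$ necessarily contains the socle $S$. Consequently a subgroup whose normaliser in $\Aut(S)$ maps onto $\Out(S)$ is never ramified in a mixed structure.

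\section{Proof of Theorem \ref{t:one}}\label{sec:one}

Let $S=\PSL(2,q)$. Then $\Aut(S)=\PGL(2,q)\rtimes\Phi$, where $\Phi$ is the cyclic group of field automorphisms, and $\Out(S)$ is abelian. Write $U(b)=\mat1b01$ and $L(c)=\mat10c1$. We need a standard consequence of Lang's theorem, and a theorem of Dickson \cite[Theorem 2.8.4]{Gor}.

\begin{prop}\label{p:std}
{\rm (a)} Let $K$ be $\PGL(2,q)$ or $\SL(2,q)$, and let $\tau\in\Phi$. In $K\rtimes\Phi$, every element of $K\tau$ with the same order as $\tau$ is $K$-conjugate to $\tau$.

{\rm (b)} If $q\ne9$ is odd and $\GF(p)(c)=\GF(q)$ with $c\neq0$, then $U(1)$ and $L(c)$ generate $\SL(2,q)$.
\end{prop}

For the constructions, let $p$ be odd and $f$ even. Choose $\delta\in\PGL(2,q)\setminus S$, let $\sigma:t\mapsto\bar t$ be the involution in $\Phi$, and put $P=\langle U(1)\rangle$. All elements of $\GF(\sqrt q)$ are squares in $\GF(q)$, so $\PGL(2,\sqrt q)\le S$. The normaliser of $P$ consists of the maps $w\mapsto jw^\tau+b$ of the projective line with $j\in\GF(p)^*$ and $\tau\in\Phi$. The centraliser of $\sigma$ is $\PGL(2,\sqrt q)\Phi$. Hence
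\begin{equation}\label{eq:norm}
N_{\Aut(S)}(P)\le S\Phi\qquad\hbox{and}\qquad C_{\Aut(S)}(\sigma)\le S\Phi .
\end{equation}
The $\SL(2,q)$-conjugates of $U(b)$ are the matrices $I+b\mat{-st}{s^2}{-t^2}{st}$ with $(s,t)\ne(0,0)$. Thus $S$ has two classes of subgroups of order $p$. A non-identity unipotent matrix generates a conjugate of $P$ exactly when its non-zero off-diagonal entries are squares.

\begin{prop}\label{p:four}
Let $p$ be odd and $4\mid f$. Let $\varphi\in\Phi$ have order $4$, and put $G=S\langle\delta\varphi\rangle$ and $H=S\langle\sigma\rangle$. Suppose that $\GF(p)(c)=\GF(q)$ and $(c+2)(\bar c+2)=4$. Then
\[ x=U(1)\sigma,\qquad z=L(c),\qquad y=(zx)^{-1} \]
form a generating triple $(x,y,z)$ of $H$, of type $(2p,2p,p)$. It is a mixed structure on $G$ if and only if $c\bar c$ is a square in $\GF(\sqrt q)$.
\end{prop}

\pr The group $G/S$ is cyclic of order $4$, so $G\setminus H$ contains no involution. Also $G\cap S\Phi=H$. We have $x^p=\sigma$ and $\langle x^2\rangle=P$, so $x$ and $z$ generate $H$ by Proposition \ref{p:std}(b).
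\smallskip

Write $zx=B\sigma$ with $B=\mat11c{c+1}$. The matrix $B\bar B$ has trace $2+2(c+\bar c)+c\bar c=2$ and upper left entry $1+\bar c\ne1$. Hence $B\sigma$ has order $2p$ already in $\SL(2,q)\rtimes\Phi$. By Proposition \ref{p:std}(a), the involution $y^p$ is $S$-conjugate to $\sigma$. The same conjugation takes $y^2$ into $\PGL(2,\sqrt q)$, in which all subgroups of order $p$ are conjugate to $P$.
\smallskip

Finally, $\langle z\rangle$ is $S$-conjugate to $P$ if and only if $c$ is a square in $\GF(q)$, that is, if and only if $c\bar c$ is a square in $\GF(\sqrt q)$. If this holds, then \eqref{eq:norm} and Lemma \ref{l:crit} give a mixed structure. If not, then $\Sigma$ contains every element of order $p$ in $S$, and \eqref{eq:mixed} fails.
\ebox

To supply the square root, let $\eta\in\GF(q)^*$ have order $\sqrt q+1$, and put
\begin{equation}\label{eq:c}
c=-2(1+\eta^2),\qquad\hbox{so that}\qquad (c+2)(\bar c+2)=4,\quad c\bar c=\bigl(2(\eta+\eta^{-1})\bigr)^2 .
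\end{equation}
The order $(\sqrt q+1)/2$ of $\eta^2$ is odd and at least $5$, so $\eta^2\notin\GF(\sqrt q)$. A proper subfield not contained in $\GF(\sqrt q)$ has at most $q^{1/3}$ elements, and so is too small to contain $\eta^2$. Thus $c$ generates $\GF(q)$, and the case $4\mid f$ is complete.

\begin{prop}\label{p:twop}
Let $p$ be odd and $2p\mid f$. Let $\psi\in\Phi$ have order $p$, and put $H=S\langle\psi\rangle$ and $G=H\langle\delta\sigma\rangle$. Then $G$ has a mixed structure of type $(p^2,p^2,p)$.
\end{prop}

\pr An involution of $G\setminus H$ would lie in $S\delta\sigma$. This is impossible by Proposition \ref{p:std}(a), because $\Out(S)$ is abelian. Again $G\cap S\Phi=H$.
\smallskip

Let $E$ be the fixed field of $\psi$, and let $\alpha$ generate a normal basis of $E$ over $\GF(p)$. Then $\alpha^{p-1}$ generates the field $E$, since $\alpha^{p-1}\in\GF(p^e)$ implies that $\alpha^{p^e}\in\GF(p)\alpha$. The absolute trace of $\alpha$ is non-zero, so $X^p-X-\alpha$ is irreducible over $E$. Let $\theta\in\GF(q)$ be a root, and put
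\[ a=\theta^{p-1}=1+\alpha/\theta,\qquad\hbox{so that}\qquad a^{-1}=1-\alpha/\theta^p . \]
Let $\Tr$ denote the trace to $E$. From $\Tr(1/\theta)=-1/\alpha$ we obtain $\Tr(a)=-1$ and $\Tr(a^{-1})=\alpha^{1-p}$. Thus $a$, $\Tr(a)$ and $\Tr(a^{-1})$ are all non-zero squares. Moreover $a\notin E$, and the norm of $a$ to $E$ is $\alpha^{p-1}$, so $\GF(p)(a)=\GF(q)$.
\smallskip

Take $x=U(a)\psi$, $y=\psi^{-1}L(-4/a)$ and $z=(xy)^{-1}$. Then
\[ x^p=U(-1),\qquad y^p=L(-4\alpha^{1-p}),\qquad xy=\pm\mat{3}{-a}{4/a}{-1} . \]
Each of these generates an $S$-conjugate of $P$. Conjugation by a suitable $U(b)$ fixes $x^p$ and takes $xy$ to $L(4/a)$, so $\langle x,y\rangle=H$ by Proposition \ref{p:std}(b). Now apply \eqref{eq:norm} and Lemma \ref{l:crit}.
\ebox

It remains to exclude the other values of $q$. Suppose that $G$ has socle $S$ and a mixed structure $(x,y,z)$.
\smallskip

Let $q$ be even. Then $G=S\langle\tau\rangle$ for some $\tau\in\Phi\setminus H$. The involution in $\langle\tau\rangle$ lies in $H$, so the cyclic group $H/S$ has even order. Hence one of $x,y,z$ has even order, and $\Sigma$ contains an involution. Every involution of $H$ is $S$-conjugate to an element of $\PSL(2,2)$ or of $\Phi$. These commute with $\tau$, contrary to Lemma \ref{l:crit}.
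\smallskip

Let $q$ be odd. The coset $S\delta$ contains involutions, which disposes of odd $f$. So let $f\equiv2$ mod $4$ and $p\nmid f$. The Sylow $2$-subgroup of $\Out(S)$ is then the four-group $\langle\delta,\sigma\rangle$. If $|H:S|$ were even, then $G\setminus H$ would contain two of the cosets $S\delta$, $S\sigma$, $S\delta\sigma$, and hence an involution. So $|H:S|$ is odd.
\smallskip

A subgroup of $H$ of prime order $\ell$, not contained in $S$, is therefore conjugate to a subgroup of $\Phi$ with $\ell$ odd. The centraliser $\PGL(2,q^{1/\ell})\Phi$ of the latter maps onto $\Out(S)$, so such a subgroup is not ramified. The subgroups of $S$ of a given prime order $\ell\ne p$ form a single class, so by the Frattini argument they are not ramified either. Thus $x,y,z$ are $p$-elements, and $H=S$ because $p\nmid f$. As $x$ and $y$ have distinct fixed points, we may conjugate them to $U(1)$ and $L(c)$ with $c\ne0$. Their product has trace $2+c=\pm2$, so $c=-4$ and $\langle x,y\rangle\le\PSL(2,p)<S$. This contradiction proves Theorem \ref{t:one}.
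\hfill$\Box$

\section{Proof of Theorem \ref{t:two}}\label{sec:two}

We first construct a family of triples over $\mathbb Q$ whose members lie in prescribed classes after every reduction. We then use it, with one further construction, to obtain the groups in the theorem. Finally we exclude all other socles.
\smallskip

Assume that $p\ge5$. Let $\bG$ be the pinned adjoint Chevalley group of the relevant type, with Lie algebra $\mathfrak g$ and dimension $d$, and let $\widetilde\bG$ be its simply connected cover. Let $F$ be the $q$-th power Frobenius map composed with the pinned graph automorphism $\gamma_0$ defining $S$. Then $S$ is the image of $\widetilde\bG^F$ in $\hS=\bG^F$, and
\[ \Aut(S)=\hS\rtimes\Phi,\qquad \Out(S)=D\rtimes\Phi,\qquad D=\hS/S, \]
where $\Phi$ is generated by the standard field and graph automorphisms. Every maximal torus of $\hS$ maps onto $D$. If $\tau\in\Phi$ is a field or graph-field involution, then all involutions in $\hS\tau$ are $\hS$-conjugate. For these facts see \cite[Chapter 2 and Proposition 4.9.1]{GLS}.
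\smallskip

Let $\pi:\PGL_2\to\bG$ be the principal homomorphism associated with the pinning. It is defined over $\mathbb Q$, and hence modulo all large primes, and its image is fixed pointwise by the pinned graph automorphisms. By Kostant \cite{Kos}, it splits $\mathfrak g_{\mathbb C}$ into $r$ irreducible summands, one of dimension $3$ and the others of dimension at least $5$. The element $u=\pi(U(2))$ is regular unipotent.

\begin{prop}\label{p:gen}
Let $\tau$ be a pinned graph automorphism, possibly trivial, which commutes with $\gamma_0$ and satisfies $\tau^2=1$. If $p$ is large enough in terms of $r$, then $S\langle\tau\rangle$ has a generating triple $(x,y,z)$ with $x,y\in(u\tau)^S$ and $z\in u^S$.
\end{prop}

\pr For $(g_1,g_2,g_3)\in\widetilde\bG^3$ put
\[ x=g_1u\tau g_1^{-1},\qquad y=g_2u\tau g_2^{-1},\qquad z=g_3ug_3^{-1} \]
in $\bG\langle\tau\rangle$. Let $V\subset\widetilde\bG^3$ be defined by $xyz=1$. Taking the $g_i$ in $\widetilde\bG$ is the analogue of adjoining square roots in \cite{JMS}: every $F$-fixed point of $V$ gives a triple in the required $S$-classes. To each point attach the group $\Lambda=\langle x^2,z,xzx^{-1}\rangle\le\bG$. It has index at most $2$ in $\langle x,y\rangle$. We need an $F$-fixed point with $\Lambda=S$.
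\smallskip

{\em Step 1: a component defined over $\mathbb Q$.} The elements $U(2)$, $L(-2)$ and $\mat{-1}2{-2}3$ of $\PSL(2,\mathbb Z)$ are conjugate and have product $1$. Lifting $\pi$ to $\SL_2\to\widetilde\bG$, we obtain a rational point $v_0\in V$ fixed by $\gamma_0$. At $v_0$ the group $\Lambda$ is Zariski dense in $\pi(\PGL_2)$.
\smallskip

At a point of $V$, the differential of the map $(g_1,g_2,g_3)\mapsto xyz$ has image
\[ (1-x)\mathfrak g+x(1-y)\mathfrak g+xy(1-z)\mathfrak g . \]
The orthogonal complement of this space under the Killing form is the fixed space of $\langle x,y\rangle$, which is zero at $v_0$. Thus $V$ is smooth of dimension $2d$ at $v_0$. The unique geometric component $V_0$ through $v_0$ is therefore defined over $\mathbb Q$ and stable under $\gamma_0$.
\smallskip

{\em Step 2: $\Lambda$ is Zariski dense in $\bG$ at some $v_1\in V_0(\mathbb C)$.} Here we follow the deformation method of Larsen, Lubotzky and Marion \cite{LLM}. The condition that $\Lambda$ lies in no proper parabolic subgroup is open, and it holds at $v_0$. Where it holds, the closure $\bL$ of $\Lambda$ is reductive with finite centraliser. It is also connected, being generated by unipotent elements. So $\bL$ is semisimple and has finite index in its normaliser $N$ in $\bG\langle\tau\rangle$. There are only finitely many conjugacy classes of connected semisimple subgroups. It therefore suffices to show that each class with $\bL\ne\bG$ accounts for a subset of $V_0$ of dimension less than $2d$.
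\smallskip

Write $\mathfrak g=\mathfrak l\oplus\mathfrak m$ as an $N$-module, where $\mathfrak l$ is the Lie algebra of $\bL$. Each $\bG$-class meets $N$ in finitely many $\bL$-classes \cite{Ric}. Fix such classes for $x,y,z$. By the computation of Step 1, applied to $\mathfrak l$, the triples in these classes with product $1$ and no common non-zero fixed vector in $\mathfrak l$ form a set of dimension at most $2\dim\mathfrak l-\sum_w\dim\mathfrak l^w$. Here $w$ runs over $x,y,z$. Conjugating by $\bG$ adds at most $\dim\mathfrak m$, and choosing the $g_i$ adds $\sum_w\dim\mathfrak g^w$. The total is at most
\[ 2d-\dim\mathfrak m+\sum_w\dim\mathfrak m^w . \]
Each $w^2$ is a regular unipotent element of $\bG$ lying in $\bL$. The Jacobson--Morozov theorem puts its logarithm in a subalgebra $\mathfrak{sl}_2\subset\mathfrak l$, which accounts for Kostant's summand of dimension $3$. So all Jordan blocks of $w^2$ on $\mathfrak m$ have size at least $5$, and $\dim\mathfrak m^w\le\frac15\dim\mathfrak m$. The total is thus less than $2d$, as required.
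\smallskip

{\em Step 3: for some word $w$ in the generators of $\Lambda$, the function $t={\rm tr}\,\Ad(w)$ is not constant on $V_0$.} Suppose otherwise, and consider the non-empty open set on which $\Ad(\Lambda)$ is irreducible. All the representations there are equivalent to the one at $v_1$. By density at $v_1$, each equivalence induces an automorphism of $\bG$. Hence the triples $(x^2,z,xzx^{-1})$ fall into finitely many $\bG$-orbits. Such a triple determines the action of $x$ on the dense subgroup $\Lambda$, and so it determines $(x,y,z)$. The centralisers of $x,y,z$ have dimension at most $r$, so $2d\le d+3r$. This contradicts $d\ge3+5(r-1)$ and $r\ge2$.
\smallskip

{\em Step 4: reduction modulo $p$.} Larsen and Pink \cite[Theorem 0.5]{LP} provide a representation $\rho$ of $\bG$ over $\mathbb Z$ with the following property. If a finite subgroup $\Lambda$ of $\bG$, over an algebraically closed field, has the same invariant subspaces in $\rho$ as $\bG$, then
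\begin{equation}\label{eq:LP}
[\bG^{F'},\bG^{F'}]\le\Lambda\le\bG^{F'}
\end{equation}
for some Frobenius map $F'$. Let $e$ be the dimension of the linear span of $\rho(\bG(\mathbb C))$. In positive characteristic the corresponding dimension is at most $e$. Choose $e$ words in the generators of $\Lambda$ whose images under $\rho$ are independent at $v_1$. Their independence defines a non-empty open subset $V_1$ of $V_0$ over $\mathbb Q$, and \eqref{eq:LP} holds at all points of $V_1$ over finite fields.
\smallskip

For large $p$, the reduction of $V_0$ is geometrically irreducible of dimension $2d$, that of $V_1$ is non-empty, and that of $t$ is non-constant. By the Lang--Weil estimate \cite{LW}, $F$ has $q^{2d}+O(q^{2d-1/2})$ fixed points on $V_0$. It has $O(q^{2d-1})$ fixed points on $V_0\setminus V_1$ and on each fibre of $t$. The implied constants depend only on $r$. At most $2\sqrt q$ elements of $\GF(q)$ lie in proper subfields. Hence there is an $F$-fixed point of $V_1$ at which $t$ generates $\GF(q)$.
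\smallskip

At this point $\Lambda\le S$. If $F'$ in \eqref{eq:LP} defines a form of $\bG$ over $\GF(q')$, then $t\in\GF(q')$, so $q'\ge q$. The order formulae now bound $|S:\Lambda|$ in terms of $r$. But $S$ is generated by $p$-elements, so its proper subgroups have index at least $p$. Thus $\Lambda=S$ for large $p$.
\ebox

{\bf Proof of part (i).} The element $u$ is centralised by $\Phi$, and its centraliser in $\hS$ is a $p$-group, hence contained in $S$. Conjugation by $\pi(\diag(j,1))$ raises $u$ to the power $j$. Therefore
\begin{equation}\label{eq:nu}
N_{\Aut(S)}(\langle u\rangle)\ \subseteq\ \bigcup_{j\in\GF(p)^*}S\,\pi(\diag(j,1))\,\Phi .
\end{equation}
Let $|G:S|=2$, so that $H=S$. If $G$ splits over $S$, then Lemma \ref{l:crit} rules out a mixed structure. Suppose that $G$ does not split, and that some $k\in G\setminus S$ normalises $\langle u\rangle$. By \eqref{eq:nu}, the coset $Sk$ contains an element $\pi(\diag(j,1))\tau$ with $\tau\in\Phi$, and $\tau^2=1$ since $k^2\in S$. It then also contains the involution $\pi\bigl(\mat0{-j}10\bigr)\tau$, a contradiction. So $N_G(\langle u\rangle)\le S$. Proposition \ref{p:gen} with $\tau=1$ and Lemma \ref{l:crit} now give a mixed structure of type $(p,p,p)$.
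\ebox

For part (ii) we need a fact about $S=\PSU(n,q)$ with $n\ge4$ even and $q\equiv1$ mod $4$. Its graph involutions form three $\hS$-classes. Their centralisers in $\hS$ are the naturally embedded projective similitude groups of an alternating form and of the two symmetric forms on $\GF(q)^n$ \cite[Table 4.5.1]{GLS}. The pinned involution $\gamma$ is of the first, symplectic, kind.

\begin{lem}\label{l:unit}
In this situation, the centraliser in $\hS$ of a graph involution is contained in $S$ if the involution is symplectic and $4\mid n$. Otherwise it maps onto the subgroup of order $2$ in $D$.
\end{lem}

\pr The determinant identifies $D$ with $C/C^n$, where $C\le\GF(q^2)^*$ has order $q+1\equiv2$ mod $4$. Graph involutions invert $D$, so the image has order at most $2$. It is non-trivial exactly when some determinant is a non-square in $C$. In the orthogonal cases a reflection has determinant $-1$, a non-square. A symplectic similitude $g$ with multiplier $\mu$ gives the unitary matrices $\lambda g$ with $\lambda^{q+1}=\mu^{-1}$. These have determinant $(\lambda^{1-q})^{n/2}$, and $\lambda^{1-q}$ runs through $C$ as $g$ and $\lambda$ vary.
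\ebox

{\bf Proof of existence in part (ii).} There are three constructions.
\smallskip

{\em Untwisted groups other than $\POm^+(4m,q)$, with $q=q_0^2$.} For the listed groups, $D$ is cyclic of order $e\mid q-1$, with $1<e_2<(q-1)_2$. The field involution $\sigma$ acts on $D$ as the $q_0$-th power. The coset $D\sigma$ contains $\gcd(e,q_0+1)$ involutions, of which $e/\gcd(e,q_0-1)$ are $D$-conjugate to $\sigma$. Since
\[ \gcd(e,q_0-1)\gcd(e,q_0+1)=2e, \]
some involution in $D\sigma$ is not $D$-conjugate to $\sigma$. It does not lift to an involution of $\Aut(S)$, and part (i) applies.
\smallskip

{\em The groups $\PSU(4m,q)$ and $\POm^-(4m+2,q)$, with $q$ a square.} Here $|D|_2=2$, and $\Phi$ contains an element $\varphi$ of order $4$ whose square is the graph involution $\gamma$. Let $\delta\in\hS$ represent the involution of $D$, and put $G=S\langle\delta\varphi\rangle$ and $H=S\langle\gamma\rangle$. Then $G/S$ is cyclic of order $4$, and $G\cap S\Phi=H$.
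\smallskip

Since $q$ is a square, $\pi(\PGL(2,p))\le S$, so \eqref{eq:nu} gives $N_G(\langle u\rangle)\le H$. Also $C_{\hS}(\gamma)\le S$. In the unitary case this is Lemma \ref{l:unit}. In the orthogonal case the centraliser is ${\rm SO}(4m+1,q)$, which lies in ${\rm PSO}^-(4m+2,q)=S$. Thus $C_G(\gamma)\le H$. Proposition \ref{p:gen} with $\tau=\gamma$ and Lemma \ref{l:crit} give a mixed structure of type $(2p,2p,p)$.
\smallskip

{\em The groups $\POm^\pm(4m,q)$.} A similitude with multiplier $\mu$ is {\em proper} if its determinant is $\mu^{2m}$. In the projective similitude group, let $H={\rm PSO}^\pm(4m,q)$ consist of the proper elements with square multiplier. Let $G$ consist of $H$ and the improper elements with non-square multiplier.
\smallskip

Suppose that a similitude $g$ has non-square multiplier $\mu$ and scalar square $\lambda$. Then $\lambda=\pm\mu$. If $\lambda=\mu$, the two eigenspaces of $g$ are Galois conjugate. If $\lambda=-\mu$, they are totally singular. In either case both have dimension $2m$, so $\det g=(-\lambda)^{2m}$ and $g$ is proper. Thus $G\setminus H$ contains no involution. For the minus type $H=S$, and part (i) applies.
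\smallskip

For the plus type $|H:S|=2$. Realise the space as $K\oplus K$, where $K=\GF(q^{2m})$, with quadratic form $\Tr_{K/\GF(q)}(vw)$. Let $T\le H$ be the cyclic group induced by the maps $t_a:(v,w)\mapsto(av,a^{-1}w)$. The spinor norm of $t_a$ is the norm of $a$, so $T\not\le S$.
\smallskip

We claim that $N_G(P)\le H$ for each $P\le T$ of prime order. We may generate $P$ by an element $t_a$ with $a$ of odd prime order or of order $4$. A similitude $g$ normalising $P$ conjugates $t_a$ to one of its powers. Comparing eigenvalues shows that this power is $t_b$ with $b=a^{\pm q^i}$. The isometries $(v,w)\mapsto(v^q,w^q)$ and $(v,w)\mapsto(w,v)$ have determinant $1$, so in testing whether $g$ is proper we may assume that it centralises $t_a$. As $\pm1$ are not eigenvalues of $t_a$, the element $g$ then preserves two complementary totally singular subspaces over the algebraic closure. So $g$ is proper, which proves the claim.
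\smallskip

For all but $o(|K|)$ elements $a$, as $q\to\infty$, the $4m$ eigenvalues of $t_a$ are distinct even up to sign. The image of such a $t_a$ has centraliser $T$ in $H$, and at most $4m$ conjugates in $T$. Let $A\subset H\setminus S$ and $B\subset S$ consist of the elements conjugate into $T$. For large $q$, both sets therefore have size at least $|H|/12m$.
\smallskip

Let $k$ be the least degree of a non-trivial complex representation of $S$, so that $k\ge(p-1)/2$. By Gowers \cite[Theorem 3.3]{Gow}, if $A_1,A_2,B\subset S$ satisfy $|A_1||A_2||B|\ge4|S|^3/k$, then at least $|A_1||A_2||B|/2|S|$ pairs in $A_1\times A_2$ have product in $B$. Apply this to $Ah^{-1}$, $hA$ and $B$, with $h\in H\setminus S$. It follows that the pairs $(x,y)\in A\times A$ with $xy\in B$ form a proportion of $H\times H$ bounded below by a positive function of $m$. By Kantor and Lubotzky \cite{KL}, the proportion of pairs in $H\times H$ generating a subgroup that contains $S$ tends to $1$ as $|S|\to\infty$. So for large $p$ one of our pairs generates $H$. Its ramified subgroups are all conjugate into the cyclic group $T$, and Lemma \ref{l:crit} applies.
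\ebox

Every group not listed in part (ii) falls under one of the following cases:
\begin{itemize}
\item[(A)] $|D|$ is odd;
\item[(B)] $|D|$ is even, $q$ is not a square, and $S\ne\POm^\pm(4m,q)$;
\item[(C)] $q$ is a square and $S=\PSU(n,q)$ with $n\equiv2$ mod $4$;
\item[(D)] $q$ is a square and $S=\PSL(n,q)$ with $n_2\ge(q-1)_2$.
\end{itemize}
In each case $D$ is cyclic and $\Phi$ is abelian, so $\Out(S)$ has a normal $2$-complement $O$. A bar will now denote the image in $\Out(S)$.

\begin{lem}\label{l:inv}
{\rm (a)} In cases {\rm (A)--(D)}, every involution of $\Out(S)$ lifts to an involution of $\Aut(S)$.

{\rm (b)} In cases {\rm (A)}, {\rm (C)} and {\rm (D)}, let $t\in\Aut(S)$ be an involution, not a graph involution in case {\rm (D)}. Then $C_{\Aut(S)}(t)$ maps onto $C_{\Out(S)}(\bar t)$.
\end{lem}

\pr A field or graph-field involution $\tau\in\Phi$ occurs only in cases (A) and (D), with $q=q_0^2$. It acts on $D$ as the power $\pm q_0$, and now $|D|=\gcd(|D|,q_0-1)\gcd(|D|,q_0+1)$. Hence all involutions in $D\tau$ are conjugate to $\tau$, and
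\begin{equation}\label{eq:fix}
C_D(\tau)=\{hh^\tau:\ h\in D\}.
\end{equation}

(a) The cosets $D\tau$ have just been dealt with. The Chevalley involution $\iota$ inverts a maximal torus $T$ of $\hS$, so $T\iota$ consists of involutions and maps onto $D\bar\iota$. This deals with the graph coset $D\gamma$ when there is one, and with $D$ itself in types $B$, $C$ and $E_7$.
\smallskip

For linear and unitary groups of even degree $n$, write $D=C/C^n$ with $C$ cyclic of order $q\mp1$. If $n_2\ge|C|_2$, the involution of $D$ is represented by $\diag(-1,1,\ldots,1)$. Otherwise use the block sum of $n/2$ copies of $\mat0{-\lambda}10$, where $\lambda$ generates the Sylow $2$-subgroup of $C$.
\smallskip

For $\POm^\pm(2n,q)$ with $n$ odd and $|D|=4$, use a product of two commuting reflections with non-square spinor norm. If $|D|=2$, we need a proper similitude with non-square multiplier and scalar square. For the plus type, where $q\equiv3$ mod $4$, take $\diag(I,-I)$ on two complementary totally singular subspaces. For the minus type, where $q\equiv1$ mod $4$, take multiplication by the square root of a non-square of $\GF(q)$ on the unitary space $\GF(q^2)^n$.
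\smallskip

(b) For the types concerned, the $\hS$-classes of involutions in a given coset of $\hS$ are distinguished by their centralisers \cite[Table 4.5.1 and Proposition 4.9.1]{GLS}. Thus $\Aut(S)=\hS\,C_{\Aut(S)}(t)$, and it suffices to show that $C_{\hS}(t)$ maps onto $C_D(\bar t)$. If $t\in\hS$, use a maximal torus containing $t$. If $t$ is a field or graph-field involution, we may assume that $t=\tau\in\Phi$. Then \eqref{eq:fix} applies, with $h$ lifted to the standard maximal torus. If $t$ is a graph involution, it inverts $D$. Then $C_D(\bar t)=1$ in case (A), and Lemma \ref{l:unit} applies in case (C).
\ebox

{\bf Proof of non-existence in part (ii).} Suppose that $G$ has socle $S$ and a mixed structure $(x,y,z)$. By Lemma \ref{l:inv}(a), all involutions of $\bar G$ lie in $\bar H$. Thus $\bar H\not\le O$, so one of $x,y,z$ has even order, and $\Sigma$ contains an involution $t$. By Lemma \ref{l:crit}, $C_G(t)\le H$.
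\smallskip

In cases (A) and (C), the Sylow $2$-subgroups of $\Out(S)$ are abelian. So $\bar t$ is centralised by a Sylow $2$-subgroup of $\bar G$. This subgroup is not contained in $\bar H$, contrary to Lemma \ref{l:inv}(b).
\smallskip

In case (B), let $\Phi_1$ be the odd part of $\Phi$. If $G\not\le\hS\Phi_1$, then $G\setminus H$ contains a $2$-element in the graph coset $\hS\gamma$. Its image in $\Out(S)$ is an involution, which is impossible. So all $2$-elements of $G$ lie in $\hS$. In particular $t\in\hS$, and $G\setminus H$ meets $\hS$. A maximal torus containing $t$ maps onto $D$, so it meets $G\setminus H$, a contradiction.
\smallskip

In case (D), put $2^a=(q-1)_2\ge8$ and $s=1+2^{a-1}$. The graph involution acts on the $2$-part of $D$ as $-1$, and the field and graph-field involutions act as $s$ and $-s$ in some order. So $\Out(S)/O$ is a group of affine maps $i\mapsto\mu i+b$ of $\mathbb Z/2^a$; we call $\mu$ the {\em slope}. Let $R'$, $R$ and $X,Y,Z$ be the images in this group of $G$, $H$ and $x,y,z$. As $|O|$ is odd, $|R':R|=2$ and $R'\setminus R$ contains no involution. An involution of $\hS$ has central image in $\Out(S)$, so by Lemma \ref{l:inv}(b) it does not lie in $\Sigma$. Hence each of $X,Y,Z$ has the same order as its slope.
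\smallskip

Suppose that no power of $X$, $Y$ or $Z$ has slope $s$. Then their slopes lie in $\{1,-1,-s\}$ and have product $1$. So $R$ is trivial, or has order $2$ with a generator that is not a square. In both cases $R'\setminus R$ contains an involution, a contradiction.
\smallskip

We may therefore choose $t$ so that its image has slope $s$. This image fixes one parity class of $\mathbb Z/2^a$ pointwise and translates the other by $2^{a-1}$. It commutes with all affine maps that preserve parity. By Lemma \ref{l:inv}(b), and since $|O|$ is odd, its centraliser in $R'$ lies in $R$. So $R$ is precisely the subgroup of $R'$ preserving parity.
\smallskip

Next, each of $X,Y,Z$ has a fixed point. For slope $1$ the map is trivial, and for slope $-1$ we use that $b$ is even. For any other slope $\mu$, of order $e$, we have $\mu^{e/2}\equiv\pm s$, so $(\mu^e-1)_2=2^a$ for an integer representative of $\mu$. The congruence $b(\mu^e-1)/(\mu-1)\equiv0$ mod $2^a$ then shows that $(\mu-1)_2$ divides $b$, which gives a fixed point.
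\smallskip

Let $c$ be maximal such that all slopes in $R$ are congruent to $1$ mod $2^c$, so that $1\le c<a$. Reduce modulo $2^{c+1}$. Two of $X,Y,Z$ acquire slope $1+2^c$. The third has slope $1$ and a fixed point, so it becomes trivial. The image of $R$ is thus generated by a single involution $i\mapsto i+2^c(i-i_0)$, whose fixed points form one parity class. This image is normal in the image of $R'$, so $R'$ preserves parity. This contradiction completes the proof of Theorem \ref{t:two}.
\hfill$\Box$

\section{An example}\label{sec:ex}

The connection with \cite{JMS} is easiest to see when Proposition \ref{p:four} is applied to the reductions of a single complex triple. Let $\eta$ be a primitive complex tenth root of unity, and let $c=-2(1+\eta^2)$. Consider the transformations
\[ x:\ w\mapsto\bar w+1,\qquad z:\ w\mapsto\frac{w}{cw+1},\qquad y=(zx)^{-1} \]
of the Riemann sphere, where the bar is complex conjugation. The identities \eqref{eq:c} hold in $\mathbb Z[\eta]$, so $c\bar c$ is already a square in the real subring.
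\smallskip

An odd prime $p\equiv\pm2$ mod $5$ is inert in $\mathbb Q(\eta)$. Its residue field is $\GF(p^4)$, which is generated by $c$, and on which complex conjugation induces $\sigma$. This one triple therefore gives a mixed structure on an extension of $\PSL(2,p^4)$ by a cyclic group of order $4$, for a set of primes of Dirichlet density $1/2$.
\smallskip

The prime $3$ gives the smallest socle in Theorem \ref{t:one}, namely $\PSL(2,81)$. Here $|G|=1\,062\,720$, and the hypermap has type $(6,6,3)$ and genus $g=88\,561$. The resulting surface has $\chi(\mathcal O)=(g-1)^2/|G|=7380$ and $K^2=59\,040$.

\section{Remarks}\label{sec:rem}

The non-existence argument for Theorem \ref{t:two}(ii) works for every $p\ge5$. The existence argument gives no explicit value of $p_0(r)$, and we do not determine the socles of higher rank in small characteristic. One difficulty there is that a regular unipotent element may have order greater than $p$. Lemma \ref{l:crit} then concerns the class of its power of order $p$, which need not split.
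\smallskip

Part (i) of Theorem \ref{t:two} says that, in its range, the absence of involutions outside $H$ is the only obstruction to a mixed structure. This fails in rank one. For $q$ an odd square, the group $\PSL(2,q)\langle\delta\sigma\rangle$ does not split over its socle, but the last paragraph of Section \ref{sec:one} shows that it has no mixed structure. The reason is that unipotent triples in $\PSL(2,q)$ are rigid, and this is why Propositions \ref{p:four} and \ref{p:twop} use generators outside the socle.

\end{document}
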